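# A short proof that shortest and longest distances determine level-2 networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber, van Iersel, Janssen, Jones, Moulton and Murakami proved that two level-2 phylogenetic networks with the same shortest and longest distances between leaves are isomorphic. We give a short self-contained proof. Menger's theorem shows that the networks have the same underlying tree, and one numerical invariant compares their blobs. The same argument gives their characterization of the level-2 networks determined by shortest distances alone. It also proves their conjecture that this characterization extends to networks with blobs incident to only two cut-edges.

## 1. Introduction

A *network* on a set $X$, with $|X|\ge2$, is a finite connected simple graph in which every vertex has degree 1 or 3, and whose set of leaves (vertices of degree 1) is $X$. A *blob* is a maximal 2-connected subgraph with at least three vertices. The network is *level-2* if every blob can be made into a tree by deleting at most two edges. Isomorphisms of networks fix $X$ pointwise. We write $d(x,y)$ and $\ell(x,y)$ for the lengths of a shortest and a longest path from $x$ to $y$. Primed symbols refer to a second network $N'$.

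**Theorem 1.** *If two level-2 networks $N,N'$ on $X$ satisfy $d(x,y)=d'(x,y)$ and $\ell(x,y)=\ell'(x,y)$ for all $x,y\in X$, then they are isomorphic.*

**Theorem 2.** *A level-2 network is determined, among level-2 networks, by its shortest distances between leaves if and only if it has no alt-path structure.*

Alt-path structures are defined in Section 6. They are not needed for Theorem 1.

### Previous results

Van Iersel, Moulton and Murakami [5] showed that shortest distances do not determine level-2 networks in general, but that the multisets of all path lengths do. Theorem 1 is the main result of Huber et al. [4, Theorem 3], and Theorem 2 is [4, Corollary 3 and Theorem 4].

Both are proved in [4] for networks without *macarons*, that is, blobs incident to exactly two cut-edges. The authors note that further lemmas from [5] remove this assumption from Theorem 1. For Theorem 2 they leave its removal as a conjecture [4, Conjecture 1]. I know of no other proof of either theorem, and of no proof of the conjecture.

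The proof of Theorem 1 in [4] first recognizes cut-edges by a nested case analysis. It then gives recognition rules and distance-update formulas for seven kinds of pendant blob, and inducts, using results of [5] for the base cases. Theorem 2 requires a separate and much longer case analysis, with five auxiliary claims and an appendix.

### What is new

* One application of Menger's theorem replaces the case analysis for cut-edges (Lemma 3).
* One invariant, the *excess*, lists all the ways in which corresponding blobs can differ (Lemmas 5 and 6). No classification of pendant blobs, reduction of networks or imported base case is needed.
* Both theorems follow directly from this list, with macarons allowed. In particular, we prove Conjecture 1 of [4].

Several ingredients have precedents, although we prove them here. Condition (1) below is that of [4, Theorem 2], and the fact that splits satisfying it cannot cross is standard (see [3]). The offsets of Section 5 build on [4, Claim 1]. That a macaron adds 3 to a distance is exploited in [5, Lemma 4.4]. The excess is twice a minimal Gromov product, called a virtual distance in [3]. The construction for the easy direction of Theorem 2 is from [4].

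Beyond elementary graph theory, we use two classical facts.

* **Menger's theorem** (see [2]), in the following form. If $A,B$ are disjoint vertex sets, each of size at least two, in a 2-connected graph, then there are two vertex-disjoint paths from $A$ to $B$.
* **Buneman's theorem** [1]. A tree with leaf set $X$ and no vertex of degree 2 is determined by its *splits*, the bipartitions of $X$ obtained by deleting an edge.

## 2. The tree and the pieces

Let $N$ be a level-2 network. Its blobs are vertex-disjoint, because degrees are at most 3. Each blob is a cycle or a *theta*, which consists of two *poles* joined by three internally disjoint paths. Every vertex of a blob that is not a pole meets exactly one cut-edge and is called a *port*.

Deleting the poles of a theta leaves two or three paths, which we call its *chains*. There are two exactly when the poles are adjacent. A port that forms a chain by itself is *lone*, and it counts as an end of that chain. Every blob has at least two ports. The only blob with exactly two is the macaron, $K_4$ minus an edge, and its ports are at distance 2.

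Contracting every blob gives a tree with leaf set $X$, whose vertices of degree 2 are the macarons. Suppress these to obtain a tree $T=T(N)$. We call its vertices *nodes*. For an edge $e$ at a node $v$, the *branch beyond $e$* is the component of $T-e$ not containing $v$.

Each inner node $v$ represents a *piece* $P_v$ of $N$. This is either a blob with at least three ports or a single vertex. We call a single vertex a *point* and regard it as having three coinciding ports. Label the ports of $P_v$ by the edges of $T$ at $v$, and let $v_e$ be the port labelled $e$. For a leaf $v$, put $v_e=v$.

Each edge $e=vw$ of $T$ represents a string of $m_e\ge0$ macarons and $m_e+1$ cut-edges, so
$$d(v_e,w_e)=3m_e+1.$$

The network is determined by $T$, the numbers $m_e$, and the pieces with their labelled ports. A path between two leaves traverses the pieces and strings along the corresponding path of $T$, and its routes through them can be chosen independently. Hence both $d$ and $\ell$ are sums of contributions from these pieces and strings. A path between two vertices of one piece never leaves that piece.

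## 3. Shortest distances determine the tree

**Lemma 3.** *If $N,N'$ are level-2 networks with $d=d'$ on $X$, then $T(N)=T(N')$.*

*Proof.* By symmetry and Buneman's theorem, it suffices to show that every split $A|B$ of $T(N')$ is a split of $T=T(N)$. All paths from $A$ to $B$ in $N'$ use a common cut-edge. Therefore, for $a_1,a_2\in A$ and $b_1,b_2\in B$,
$$d(a_1,b_2)+d(a_2,b_1)=d(a_1,b_1)+d(a_2,b_2)\ge d(a_1,a_2)+d(b_1,b_2)+2.\tag{1}$$
The splits of $T$ satisfy the same condition.

Suppose that $A|B$ is not a split of $T$, and regard $A$ and $B$ as colours of the leaves. No edge of $T$ has both colours on both sides. Indeed, if an edge separated $a_1,b_1$ from $a_2,b_2$, its own instance of (1) would give
$$d(a_1,a_2)+d(b_1,b_2)>d(a_1,b_1)+d(a_2,b_2),$$
contradicting (1). So every edge has exactly one monochromatic side.

Direct each edge away from that side, and let $v$ be a sink. Then $v$ is an inner node and all its branches are monochromatic. Each colour occupies at least two branches, since $A|B$ is not a split of $T$. Thus $P_v$ is a blob, and its ports inherit a colouring with at least two ports of each colour. Condition (1) also holds for distinct ports $a_1,a_2$ of colour $A$ and $b_1,b_2$ of colour $B$: choose a leaf beyond each port and cancel the four leaf-to-port distances.

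Delete from $P_v$ the edge between the poles, if there is one. The remaining graph is 2-connected, so it has two disjoint paths from ports of colour $A$ to ports of colour $B$. Shorten them until their inner vertices are all poles, and call their ends $a_1,b_1$ and $a_2,b_2$. The poles are now non-adjacent, so each path has length at most 2. By (1),
$$4\ge d(a_1,b_1)+d(a_2,b_2)\ge d(a_1,a_2)+d(b_1,b_2)+2\ge4.$$
Hence the paths are $a_1pb_1$ and $a_2qb_2$, where $p,q$ are the poles, and $a_1a_2$ and $b_1b_2$ are edges.

In $P_v$, the neighbours of $a_1$ are $p,a_2$ and those of $b_2$ are $q,b_1$. So $d(a_1,b_2)\ge3$, and likewise $d(a_2,b_1)\ge3$. This contradicts the equality in (1). ∎

## 4. Comparing two pieces

Write $\rho(i,j)$ for the distance between ports $i$ and $j$ of a piece. We regard two pieces as equal if there is an isomorphism between them that respects the port labels.

**Lemma 4.** *A piece is determined by $\rho$.*

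*Proof.* If $\rho=0$, the piece is a point. Otherwise, the pairs with $\rho=1$ give the subgraph induced by the ports. If this subgraph is a cycle, it is the whole piece. If not, its components are the chains, and their number tells us whether the poles are adjacent. A lone port is adjacent to both poles. Ends of two different longer chains are adjacent to the same pole exactly when their distance is 2. This determines the theta up to exchanging its poles. ∎

Define the *excess* of a port $r$ by
$$\varepsilon(r)=\min\{\rho(i,r)+\rho(r,j)-\rho(i,j):\ i,j,r\text{ are distinct ports}\}.$$
It is non-negative by the triangle inequality.

**Lemma 5.** *Every port $r$ has $\varepsilon(r)\le3$. If $\varepsilon(r)\ge2$, then $r$ is lone, and the ends of the other chains are pairwise at distance at most 2.*

*Proof.* In a point, $\varepsilon=0$. Suppose that $r$ lies in a blob and is not lone, so that it is adjacent to a port $i$. If its other neighbour in the blob is a port $j$, then $\varepsilon(r)\le1+1-1=1$. Otherwise that neighbour is a pole, which is adjacent to an end $j$ of another chain, and $\varepsilon(r)\le1+2-2=1$.

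If $r$ is lone, the other chains have at least two ends in total, all at distance 2 from $r$. Any two of them, $i$ and $j$, give $\varepsilon(r)\le4-\rho(i,j)$. Both assertions follow. ∎

A *short cycle* is a cycle with three or four ports. To *expand* its port $r$, subdivide both cycle edges at $r$ and join the two new vertices. We call the result a *house with apex $r$*. Equivalently, a house is a theta with two chains, one being $\{r\}$ and the other having two or three ports. Expanding $r$ adds 1 to its distance from every other port, and changes no other distance between ports. (Short cycles and houses are the "bad blobs" of [4].) The theta with three lone ports is $K_{2,3}$.

**Lemma 6.** *Let $P,P'$ be pieces with the same port labels. Suppose that an integer-valued function $f$ on the labels satisfies*
$$\rho'(i,j)=\rho(i,j)+f(i)+f(j)\qquad(i\ne j).\tag{2}$$
*If $f=0$, then $P=P'$. Otherwise, up to exchanging $P$ with $P'$ and negating $f$, one of the following holds, with $f=0$ at all ports not mentioned.*

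* **(a)** *$P$ is a short cycle, $P'$ is obtained from it by expanding a port $r$, and $f(r)=1$.*
* **(b)** *$P$ is a house with apex $s$, $P'$ is a house with apex $r\ne s$, $f(r)=1$ and $f(s)=-1$.*
* **(c)** *$P$ is a point, $P'=K_{2,3}$, and $f=1$ at all three ports.*

*Proof.* The case $f=0$ is Lemma 4. In general, (2) gives
$$\varepsilon'=\varepsilon+2f,$$
so $|f|\le1$ by Lemma 5. By symmetry, assume that $f(r)=1$ for some $r$. Then $\varepsilon'(r)\ge2$. So $r$ is lone in $P'$, and the ends of the other chains of $P'$ are pairwise at distance at most 2.

*Suppose that $P'$ has three chains.* Two chains with at least two ports each would have a pair of ends at distance at least 3. So $P'$ has a second lone port $s$. Exchanging $r$ and $s$ is an automorphism of the graph $P'$, so $\varepsilon'(s)=\varepsilon'(r)\ge2$. Since $\rho'(r,s)=2$, we obtain
$$\varepsilon(s)\ge2-2f(s),\qquad \rho(r,s)=1-f(s).$$
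If $f(s)=-1$, then $\varepsilon(s)\ge4$. If $f(s)=0$, then $\varepsilon(s)\ge2$ although $s$ is adjacent to $r$ in $P$. Both contradict Lemma 5. Hence $f(s)=1$ and $\rho(r,s)=0$. So $P$ is a point, there are three ports, and $P'=K_{2,3}$. Now (2) gives (c).

*Suppose that $P'$ has two chains.* The chain other than $\{r\}$ has $k\ge2$ ports, and its ends are at distance $\min(k-1,3)\le2$. So $k\le3$, and $P'$ is a house with apex $r$. As $r$ is its only lone port, it is the only port with $f=1$.

If $f$ vanishes elsewhere, then $\rho$ is the distance function of the short cycle from which $P'$ arises, and Lemma 4 gives (a). Otherwise $f(s)=-1$ for some $s$, and we apply the argument so far with $P$ and $P'$ exchanged. Since $P'$ is not a point, $P$ is a house with apex $s$, and $s$ is the only port with $f=-1$. This is (b). ∎

## 5. Proof of Theorem 1

### Offsets

For now, assume only that $d=d'$ on $X$. By Lemma 3, $N$ and $N'$ have the same tree $T$. We use the name $v_e$ in both networks.

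Let $e=vw$ be an edge of $T$, let $x$ be a leaf on the side of $w$, and let $y$ be a leaf on the side of $v$. In either network, every path from $x$ to $y$ passes through $v_e$. Since $d(x,y)=d'(x,y)$, we may define the integer *offset*
$$f_v(e)=d(x,v_e)-d'(x,v_e)=d'(y,v_e)-d(y,v_e).$$
The two expressions show that it depends on neither $x$ nor $y$. The second shows that it is zero if $v$ is a leaf.

Let $v$ be an inner node, and take leaves $x,z$ beyond two distinct edges $i,j$ at $v$. Then
$$d(x,z)=d(x,v_i)+d(v_i,v_j)+d(v_j,z),$$
and the same holds in $N'$. Subtracting shows that $P_v,P'_v,f_v$ satisfy (2). So Lemma 6 applies at every inner node. In particular, all offsets lie in $\{-1,0,1\}$.

For $e=vw$ and $x,y$ as above, we also have $d(x,v_e)+d(y,w_e)=d(x,y)+3m_e+1$. Subtracting the same identity for $N'$ gives
$$f_v(e)+f_w(e)=3(m_e-m'_e).$$
The left side has absolute value at most 2. Therefore
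$$m_e=m'_e\qquad\text{and}\qquad f_v(e)=-f_w(e).\tag{3}$$

Call $e$ *active* if its offsets are non-zero. No active edge meets a leaf of $T$. If an inner node $v$ meets no active edge, then $P_v=P'_v$. Hence **if no edge is active, then $N\cong N'$.**

### Longest distances rule out active edges

Suppose that some edge is active. Root $T$ at a leaf, take an active edge $e$ farthest from the root, and let $v$ be its end farther from the root. Then $e$ is the only active edge at $v$, so case (a) of Lemma 6 holds there. After exchanging $N$ and $N'$ if necessary, $P_v$ is a short cycle of length $n$, and $P'_v$ arises from it by expanding the port $e$.

Choose adjacent ports $i,j\ne e$, and leaves $x,y$ beyond them. No edge below $v$ is active, so the two networks agree beyond these two ports. A longest path from $i$ to $j$ has length $n-1$ in $P_v$ and length $n+1$ in $P'_v$, since in both pieces there is such a path through all the vertices. Hence
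$$\ell'(x,y)=\ell(x,y)+2.$$
So if also $\ell=\ell'$ on $X$, then no edge is active, and $N\cong N'$. This proves Theorem 1. ∎

## 6. Shortest distances alone

An *alt-path structure* in $N$ is a subtree $U$ of $T(N)$ that has at least one edge and consists of inner nodes, together with a proper red/black colouring of its nodes, such that:

* every non-leaf of $U$ has degree 3 in $U$, and its piece is a point if it is red and $K_{2,3}$ if it is black;
* the piece of every red leaf of $U$ is a short cycle;
* the piece of every black leaf of $U$ is a house whose apex is labelled by the edge of $U$ at that leaf.

When $N$ has no macarons, these pieces and their incident cut-edges form exactly the graph that [4] calls an alt-path structure of the binary tree $U$. Our definition ignores the numbers $m_e$, so in general it describes such a graph in $N$ after the macarons have been suppressed. This is the condition in [4, Conjecture 1]; see also Remark 1 below.

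*Proof of Theorem 2.* Suppose that $N$ has an alt-path structure $U$. Form a level-2 network $N'$ by changing the pieces at the nodes of $U$:

* replace each point by $K_{2,3}$, and each $K_{2,3}$ by a point;
* in each short cycle, expand the port labelled by the edge of $U$;
* replace each house by the short cycle from which it arises.

At a red node, the distance between two ports $i,j$ increases by $|\{i,j\}\cap E(U)|$. At a black node it decreases by that number. So each edge of $U$ on the path in $T$ between two leaves contributes $+1$ at its red end and $-1$ at its black end. Hence $d'=d$ on $X$.

An isomorphism $N\to N'$ would induce an automorphism of $T$ fixing every leaf, which is the identity. It would therefore map each $P_v$ to $P'_v$, and this is impossible for $v\in U$. So $N$ is not determined by its shortest distances.

Conversely, let $N'\not\cong N$ be a level-2 network with $d'=d$ on $X$. By Section 5, the active edges form a non-empty forest. Let $F$ be one of its components. Each node of $F$ has type (a), (b) or (c) in Lemma 6, and accordingly has degree 1, 2 or 3 in $F$.

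Suppose that $F$ has $k$ nodes of type (b). At each such node $v$, mark the unique edge with $f_v=+1$. Cutting $F$ at these $k$ nodes, so that each becomes two leaves, gives $k+1$ edge-disjoint trees, each with at least one edge. One of these trees, $U$, has no marked edge.

At each node $v$ of $U$, the function $f_v$ is constant on the incident edges of $U$. Colour $v$ red if this constant is $+1$, and black if it is $-1$. The colouring is proper by (3). Lemma 6 now identifies the pieces in $N$:

* A node of type (c) has degree 3 in $U$. Its piece is a point if it is red, and $K_{2,3}$ if it is black.
* A node of type (a) is a leaf of $U$. Its piece is a short cycle if it is red, and a house with its apex on the edge of $U$ if it is black.
* A node of type (b) is a leaf of $U$, and it is black because $U$ has no marked edge. Its piece is a house with its apex on the edge of $U$.

Thus $U$ is an alt-path structure in $N$. ∎

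By (3), networks with the same shortest distances have the same number of macarons. So Theorem 2 also holds within the macaron-free class considered in [4].

## 7. Two remarks on the statements in [4]

**Remark 1.** In [4], containing an alt-path structure is phrased as containing it as a subgraph. We require its blobs to be whole blobs of $N$. This only strengthens the hard direction of Theorem 2, and the easy direction needs it. For example, join the apexes of two three-port houses by an edge, and attach leaves to the other four ports. By Theorem 2, this network is determined among level-2 networks by its shortest distances. Yet it has the smallest alt-path structure as a subgraph, with the triangle inside one house playing the part of the short cycle.

**Remark 2.** A separate statement, [4, Theorem 1], concerns networks of arbitrary level with a leaf on every side of their generator. We neither use nor reprove it, and as stated in the arXiv version it needs an exception. Subdivide each edge of $K_4$ once and attach a leaf to each new vertex. Two leaves are at distance 4 if their edges meet, and at distance 6 otherwise. Exchanging the labels on two disjoint edges preserves these distances. It turns the three labels around a vertex into three labels around a triangle, so the resulting level-3 network is not isomorphic to the original.
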